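\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\modC}{\operatorname{mod}\mathcal{C}}
\newcommand{\Cex}{C^{\mathrm{ex}}_{n\text{-}\Sigma}(\mathcal{C})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[A short proof of Lin's characterization of $n$-angulations]
{A short proof of Lin's characterization of $n$-angulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be an automorphism of an additive category $\C$ whose finitely
presented modules form a Frobenius category. Lin characterized the
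$n$-angulations of $(\C,\Sigma)$ by means of the functor which takes a periodic
injective resolution to the module it resolves. We give a short proof of this
characterization by comparing complexes over a single period. Neither stable
categories nor Heller's parametrization are used. For $n\geq4$ no assumption on
idempotents is needed. For $n=3$ the characterization holds when $\C$ is weakly
idempotent complete, and an example shows that this condition cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq3$. The $n$-angulated categories of Geiss, Keller and
Oppermann \cite{GKO} are defined by four axioms (N1)--(N4), which for $n=3$
describe triangulated categories. The first three axioms define
pre-$n$-angulations. When idempotents split, these are parametrized by
isomorphisms between two triangle functors on a stable category; this is due to
Heller \cite{He} for $n=3$ and to \cite{GKO} in general. Amiot \cite{Am} and Lin
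\cite{L1} obtained all four axioms from functorial periodic resolutions, a
construction used later in \cite{JM}. Axiom (N4) is now known to be a real
restriction \cite{CILLSZ,HHZ}, and it has been expressed through Heller's
parameter in \cite{DM}.

In \cite{L2}, Lin gave a criterion which does not require the resolutions to be
functorial. Let $\C$ be an additive category with an automorphism $\Sigma$, and
suppose that the category $\modC$ of finitely presented functors
$\C^{\mathrm{op}}\to\mathrm{Ab}$ is Frobenius. Write $\Cex$ for the category of
exact $n$-$\Sigma$-periodic complexes over $\C$. Such a complex
$X_\bullet=(X_i,f_i)$ gives an injective resolution of
$Z_1X_\bullet=\ker f_1\in\modC$. For a full subcategory $\Theta$ of $\Cex$, the
functor $Z_1:\Theta\to\modC$ is \emph{strongly full} if, for all
$X_\bullet,Y_\bullet\in\Theta$, every morphism $Z_1X_\bullet\to Z_1Y_\bullet$ is
induced by a morphism $X_\bullet\to Y_\bullet$ whose mapping cone lies in
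$\Theta$.

The purpose of this note is to give an elementary proof of Lin's main theorem
\cite[Theorem 1.1]{L2}. Its statement needs a small correction for $n=3$. Recall
that $\C$ is \emph{weakly idempotent complete} if every split monomorphism in
$\C$ has a cokernel in $\C$, and consider the condition
\[
\text{(W)}\qquad n\geq4,\ \text{ or }\ \C\text{ is weakly idempotent complete.}
\]

\begin{thm}\label{A}(cf. Theorem \ref{main})
Let $\Theta$ be a full subcategory of $\Cex$ closed under $n$-$\Sigma$-homotopy
equivalence. If {\rm(W)} holds, then the following conditions are equivalent.

(a) $\Theta$ is an $n$-angulation of $(\C,\Sigma)$.

(b) $Z_1:\Theta\to\modC$ is dense, and {\rm(N4)} holds for $\Theta$.

(c) $Z_1:\Theta\to\modC$ is dense and strongly full.

\noindent If {\rm(W)} fails, then (b) and (c) are still equivalent, but (a) is
false.
\end{thm}

Condition (W) does not appear in \cite{L2}. Without it, (b) and (c) can hold
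while (a) fails (Example \ref{ex}). So Theorem \ref{A} gives Lin's statement in
every case in which it is true. It also drops his assumption that $\Theta$ be
closed under translation. On the way we recover \cite[Theorem 1.2]{L2}, with the
same correction.

\begin{thm}\label{B}(cf. Theorem \ref{pre})
Let $\Theta$ be a full subcategory of $\Cex$ closed under translation and under
$n$-$\Sigma$-homotopy equivalence. Then $\Theta$ is a pre-$n$-angulation if and
only if $Z_1:\Theta\to\modC$ is full and dense and {\rm(W)} holds.
\end{thm}

The proof in \cite{L2} makes the periodic homotopy category triangulated, shows
that the kernel of $Z_1$ on it is an ideal of square zero, constructs an
isomorphism of triangle functors $\Sigma\cong\Omega^{-n}$ on the stable category
of $\modC$, and then obtains (N1)--(N3) from the parametrization in \cite{GKO}.
We need none of these steps. Cutting a periodic complex down to one period shows
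at once that a morphism which is invertible on $Z_1$ is a homotopy equivalence
(Lemma \ref{period}). It follows that membership in $\Theta$ is a lifting
property (Lemma \ref{member}), and this makes (N1)(a) and (N1)(b) evident. One
pushout gives (N1)(c), and (N2) follows from (N1)(c). Only textbook facts about
complexes are quoted.

Several ingredients have predecessors. Lemma \ref{period} is close in content to
\cite[Lemma 2.8]{L1} and \cite[Lemma 3.3(b)]{L2}, which follow \cite[Section
8]{Am} and rest on the square-zero ideal. Truncation is used, for weak
isomorphisms, in the proof of \cite[Lemma 1.4]{GKO}. Lemma \ref{complete}
combines Schanuel's argument with a variant of the construction in \cite[Lemma
2.3]{GKO}. The proof of Lemma \ref{square} is Lin's \cite[proof of Theorem
3.9]{L2}, and is included to keep the note self-contained. The simplification
lies in the one-period proof of Lemma \ref{period} and in the direct passage from
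it to the axioms.

Section 2 fixes the terminology. Section 3 contains the proofs of Theorems
\ref{B} and \ref{A}. Section 4 illustrates the role of (W).

\section{Definitions and preliminaries}

From now on, $\C$ is an additive category, $\Sigma$ is an automorphism of $\C$,
and $\modC$ is an abelian Frobenius category. The Yoneda embedding lets us regard
$\C$ as a full subcategory of $\modC$, which we take to be closed under
isomorphisms. Its objects are projective, hence injective. Kernels, images and
cokernels are formed in $\modC$ unless stated otherwise. The rule
$M\mapsto M\circ\Sigma^{-1}$ extends $\Sigma$ to an exact automorphism of
$\modC$.

An \emph{$n$-$\Sigma$-sequence} is a diagram
\[
X_\bullet=(X_1\xrightarrow{f_1}X_2\xrightarrow{f_2}\cdots
\xrightarrow{f_{n-1}}X_n\xrightarrow{f_n}\Sigma X_1)
\]
in $\C$. We extend it to all degrees by $X_{i+n}=\Sigma X_i$ and
$f_{i+n}=\Sigma f_i$, and call it \emph{exact} if the result is an exact complex
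in $\modC$. The maps of a second sequence $Y_\bullet$ are always denoted by
$g_i$. A \emph{morphism} $\varphi_\bullet:X_\bullet\to Y_\bullet$ is a family
$\varphi_i:X_i\to Y_i$ with $g_i\varphi_i=\varphi_{i+1}f_i$ and
$\varphi_{i+n}=\Sigma\varphi_i$. The exact sequences and their morphisms form the
category $\Cex$. Two morphisms $\varphi_\bullet,\psi_\bullet$ in $\Cex$ are
\emph{$n$-$\Sigma$-homotopic} if there are $s_i:X_{i+1}\to Y_i$ such that
\begin{equation}\label{htp}
\varphi_i-\psi_i=s_if_i+g_{i-1}s_{i-1},\qquad s_{i+n}=\Sigma s_i
\qquad(i\in\mathbb Z).
\end{equation}
An \emph{$n$-$\Sigma$-homotopy equivalence} is a morphism which is invertible up
to this relation.

The \emph{translation} $X_\bullet[1]$ has terms $X_{i+1}$ and maps $-f_{i+1}$.
The signs $1,-1,\dots,(-1)^{n-1}$ define an isomorphism from $X_\bullet[1]$ to
the \emph{left rotation}
\[
X_2\xrightarrow{f_2}\cdots\xrightarrow{f_{n-1}}X_n\xrightarrow{f_n}\Sigma X_1
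\xrightarrow{(-1)^n\Sigma f_1}\Sigma X_2 .
\]
The \emph{mapping cone} $C(\varphi_\bullet)$ has terms $X_{i+1}\oplus Y_i$ and
maps
$\left(\begin{smallmatrix}-f_{i+1}&0\\ \varphi_{i+1}&g_i\end{smallmatrix}\right)$.
If \eqref{htp} holds, then the matrices
$\left(\begin{smallmatrix}1&0\\ s_i&1\end{smallmatrix}\right)$ define an
isomorphism $C(\varphi_\bullet)\to C(\psi_\bullet)$.

\begin{defn}(\cite{GKO})
A class $\Theta$ of $n$-$\Sigma$-sequences is a \emph{pre-$n$-angulation} if it
satisfies (N1)--(N3) below, and an \emph{$n$-angulation} if it also satisfies
(N4).

(N1) (a) Isomorphic copies, finite direct sums and direct summands of members of
$\Theta$ are in $\Theta$.

(b) The sequence $A\xrightarrow{1}A\to0\to\cdots\to0\to\Sigma A$ is in $\Theta$
for all $A\in\C$.

(c) Every morphism of $\C$ is the first map of a member of $\Theta$.

(N2) A sequence is in $\Theta$ exactly when its left rotation is.

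(N3) For $X_\bullet,Y_\bullet\in\Theta$, every pair $\varphi_1:X_1\to Y_1$,
$\varphi_2:X_2\to Y_2$ with $g_1\varphi_1=\varphi_2f_1$ extends to a morphism
$\varphi_\bullet:X_\bullet\to Y_\bullet$.

(N4) Every pair as in (N3) extends to a morphism $\varphi_\bullet$ with
$C(\varphi_\bullet)\in\Theta$.
\end{defn}

We record three immediate consequences of the Frobenius property.

\begin{lem}\label{inj}
(a) Let $f:A\to B$ and $u:A\to I$ be morphisms in $\C$. If $u$ vanishes on
$\ker f$, then $u$ factors through $f$.

(b) Let $f_1:X_1\to X_2$ and $g_1:Y_1\to Y_2$ be morphisms in $\C$. Every
morphism $h:\ker f_1\to\ker g_1$ is induced by a pair $(\varphi_1,\varphi_2)$
with $g_1\varphi_1=\varphi_2f_1$.

(c) Every object of $\modC$ is a kernel of a morphism in $\C$.
\end{lem}

\begin{proof}
(a) The induced morphism $\im f\to I$ extends to $B$, since $I$ is injective.

(b) Extend $h$ to $\varphi_1:X_1\to Y_1$ by injectivity, and apply (a) to
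$g_1\varphi_1$.

(c) Every object embeds in a projective object, hence in an object of $\C$. Given
$M$, embed it in $A\in\C$, and embed $A/M$ in $B\in\C$. Then $M=\ker(A\to B)$.
\end{proof}

We shall also use the standard fact that a quasi-isomorphism between bounded
complexes of projectives is a homotopy equivalence; see \cite[Section 10.4]{We}.
Indeed, its cone is a bounded exact complex of projectives, and so is
contractible.

\section{Periodic resolutions and the axioms}

\subsection{Comparison of periodic injective resolutions}

The first lemma is the key to the whole proof.

\begin{lem}\label{period}
Let $\varphi_\bullet:X_\bullet\to Y_\bullet$ be a morphism in $\Cex$. If
$Z_1(\varphi_\bullet)$ is an isomorphism, then $\varphi_\bullet$ is an
$n$-$\Sigma$-homotopy equivalence.
\end{lem}

\begin{proof}
Let $\overline X$ be the bounded complex $0\to X_1\to\cdots\to X_n\to0$. Its
cohomology lies in degrees $1$ and $n$, and $H^1\overline X=Z_1X_\bullet$. By
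exactness, $f_n$ factors as
\[
X_n\xrightarrow{\ p_X\ }\Sigma Z_1X_\bullet\xrightarrow{\ j_X\ }\Sigma X_1,
\]
where $p_X$ is a cokernel of $f_{n-1}$ and $j_X$ is the inclusion. Use $p_X$ to
identify $H^n\overline X$ with $\Sigma H^1\overline X$, and do the same for
$Y_\bullet$. Any chain map $u:\overline X\to\overline Y$ satisfies
\[
g_nu_n=j_Y\,H^n(u)\,p_X,\qquad (\Sigma u_1)f_n=j_Y\,\Sigma H^1(u)\,p_X .
\]
Therefore $u$ is a morphism of $n$-$\Sigma$-sequences if and only if
\begin{equation}\label{ends}
H^n(u)=\Sigma H^1(u).
\end{equation}

In particular, $\overline\varphi=(\varphi_1,\dots,\varphi_n)$ satisfies
\eqref{ends}, so it is a quasi-isomorphism. It thus has a homotopy inverse
$\psi:\overline Y\to\overline X$. Since $H^*(\psi)=H^*(\overline\varphi)^{-1}$,
the map $\psi$ satisfies \eqref{ends} too, and defines a morphism
$\psi_\bullet:Y_\bullet\to X_\bullet$. Finally, the homotopies
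$\psi\overline\varphi\simeq1$ and $\overline\varphi\psi\simeq1$ have
$s_0=s_n=0$. Hence they extend periodically to $n$-$\Sigma$-homotopies.
\end{proof}

Next we show that the first map of a resolution can be prescribed. This is the
only construction that requires (W).

\begin{lem}\label{complete}
Assume {\rm(W)}. Let $X_\bullet\in\Cex$, and let $g_1:Y_1\to Y_2$ be a morphism
in $\C$ with $\ker g_1\cong Z_1X_\bullet$. Then $g_1$ is the first map of some
$Y_\bullet\in\Cex$ which is $n$-$\Sigma$-homotopy equivalent to $X_\bullet$.
\end{lem}

\begin{proof}
Identify $\ker g_1$ with $M=Z_1X_\bullet$, and put $N=\coker f_2$. By Lemma
\ref{inj}(b), some pair $(\varphi_1,\varphi_2)$ induces $1_M$. Push out the short
exact sequence $0\to\coker f_1\to X_3\to N\to0$ along the induced morphism
$\coker f_1\to\coker g_1$. This gives a commutative diagram with exact rows
\[
\xymatrix{
0\ar[r]&M\ar[r]\ar@{=}[d]&X_1\ar[r]^{f_1}\ar[d]^{\varphi_1}
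&X_2\ar[r]^{f_2}\ar[d]^{\varphi_2}&X_3\ar[r]\ar[d]^{\varphi_3}
&N\ar[r]\ar@{=}[d]&0\\
0\ar[r]&M\ar[r]&Y_1\ar[r]^{g_1}&Y_2\ar[r]&P\ar[r]&N\ar[r]&0.}
\]
Splice both rows with the rest of $X_\bullet$, namely with
$0\to N\to X_4\to\cdots\to X_n\to\Sigma M\to0$; for $n=3$ this is an isomorphism
$N\to\Sigma M$. Composing at the end with $\Sigma M\to\Sigma Y_1$, we obtain an
exact periodic complex
\[
Y_\bullet=(Y_1\xrightarrow{g_1}Y_2\to P\to X_4\to\cdots\to X_n\to\Sigma Y_1)
\]
in $\modC$. The family $(\varphi_1,\varphi_2,\varphi_3,1,\dots,1)$ is a periodic
chain map $X_\bullet\to Y_\bullet$ which induces $1_M$.

It remains to arrange that the third term lies in $\C$. The diagram shows that
$(\varphi_1,\varphi_2,\varphi_3)$ is a quasi-isomorphism of three-term complexes.
So its cone
\[
0\to X_1\to X_2\oplus Y_1\to X_3\oplus Y_2\to P\to0
\]
is exact. It splits, because $X_1$ and $B=X_2\oplus Y_1$ are injective. Hence
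\[
P\oplus B\cong X_1\oplus X_3\oplus Y_2\in\C .
\]
If $\C$ is weakly idempotent complete, then $P\in\C$. If $n\geq4$, add to
$Y_\bullet$ the summand $B\xrightarrow{1}B$ in degrees $3$ and $4$, repeated
periodically; this does not change $g_1$. In either case we get
$Y_\bullet\in\Cex$ and a morphism $X_\bullet\to Y_\bullet$ inducing $1_M$. Now
apply Lemma \ref{period}.
\end{proof}

The last two axioms translate directly into properties of $Z_1$.

\begin{lem}\label{square}
Let $\Theta$ be a full subcategory of $\Cex$ closed under isomorphisms. Then
$\Theta$ satisfies {\rm(N3)} if and only if $Z_1:\Theta\to\modC$ is full, and
$\Theta$ satisfies {\rm(N4)} if and only if this functor is strongly full.
\end{lem}

\begin{proof}
Both ``only if'' parts follow from Lemma \ref{inj}(b). Conversely, take a pair
$(\varphi_1,\varphi_2)$ as in (N3), and choose $\psi_\bullet:X_\bullet\to
Y_\bullet$ inducing the same morphism $Z_1X_\bullet\to Z_1Y_\bullet$. Then
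$\varphi_1-\psi_1$ vanishes on $\ker f_1$, so it equals $s_1f_1$ for some $s_1$
by Lemma \ref{inj}(a). Next, $\varphi_2-\psi_2-g_1s_1$ vanishes on
$\im f_1=\ker f_2$, so it equals $s_2f_2$ for some $s_2$. Set
$s_3=\cdots=s_n=0$ and extend periodically; in particular $s_0=0$. The morphism
$\varphi_\bullet$ defined by \eqref{htp} extends the given pair. Moreover
$C(\varphi_\bullet)\cong C(\psi_\bullet)$, and in the strongly full case
$\psi_\bullet$ can be chosen with $C(\psi_\bullet)\in\Theta$.
\end{proof}

\subsection{Pre-$n$-angulations}

In the rest of this section, $\Theta$ is a full subcategory of $\Cex$ closed
under $n$-$\Sigma$-homotopy equivalence, and hence under isomorphisms.

\begin{lem}\label{member}
Suppose that $Z_1:\Theta\to\modC$ is full and dense. Then $X_\bullet\in\Cex$
belongs to $\Theta$ if and only if the map
\begin{equation}\label{lift}
\Hom(T_\bullet,X_\bullet)\longrightarrow\Hom(Z_1T_\bullet,Z_1X_\bullet)
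\end{equation}
is surjective for all $T_\bullet\in\Theta$. Consequently $\Theta$ satisfies
{\rm(N1)(a)} and {\rm(N1)(b)}.
\end{lem}

\begin{proof}
The condition is necessary by fullness. If it holds, choose $T_\bullet\in\Theta$
and an isomorphism $Z_1T_\bullet\to Z_1X_\bullet$, and lift this isomorphism to
$T_\bullet\to X_\bullet$. Lemma \ref{period} gives $X_\bullet\in\Theta$.

A direct sum of two sequences is exact and makes \eqref{lift} surjective if and
only if both summands do. This proves (N1)(a). The sequence in (N1)(b) is exact
and is killed by $Z_1$, so for it \eqref{lift} is trivially surjective.
\end{proof}

\begin{thm}\label{pre}
Suppose that $X_\bullet[1]\in\Theta$ for all $X_\bullet\in\Theta$. Then the
following conditions are equivalent.

(a) $\Theta$ is a pre-$n$-angulation of $(\C,\Sigma)$.

(b) $Z_1:\Theta\to\modC$ is full and dense, and {\rm(W)} holds.
\end{thm}

\begin{proof}
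(a) $\Rightarrow$ (b). Fullness follows from Lemma \ref{square}, and density from
Lemma \ref{inj}(c) and (N1)(c). Let $n=3$, and complete a split monomorphism
$f_1$ to $X_\bullet\in\Theta$. Then $\im f_3=\Sigma\ker f_1=0$, so $f_2$ is a
cokernel of $f_1$. Thus (W) holds.

(b) $\Rightarrow$ (a). Lemmas \ref{member} and \ref{square} give (N1)(a), (N1)(b)
and (N3). Density and Lemma \ref{complete} give (N1)(c).

For (N2), we only have to show that $X_\bullet[1]\in\Theta$ implies
$X_\bullet\in\Theta$. Such an $X_\bullet$ is exact. By (N1)(c), some
$T_\bullet\in\Theta$ has the same first map $f_1$. Then $T_\bullet[1]\in\Theta$
and
\[
Z_1(T_\bullet[1])=\im f_1=Z_1(X_\bullet[1]).
\]
By fullness, the identity of $\im f_1$ lifts to a morphism
$T_\bullet[1]\to X_\bullet[1]$. This is an $n$-$\Sigma$-homotopy equivalence by
Lemma \ref{period}. Translating back, $X_\bullet$ is $n$-$\Sigma$-homotopy
equivalent to $T_\bullet$, and so lies in $\Theta$.
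\end{proof}

\subsection{$n$-angulations}

We can now prove the main theorem.

\begin{thm}\label{main}
Consider the following conditions.

(a) $\Theta$ is an $n$-angulation of $(\C,\Sigma)$.

(b) $Z_1:\Theta\to\modC$ is dense, and {\rm(N4)} holds for $\Theta$.

(c) $Z_1:\Theta\to\modC$ is dense and strongly full.

\noindent Then (b) and (c) are equivalent, and (a) holds if and only if both (b)
and {\rm(W)} hold.
\end{thm}

\begin{proof}
Lemma \ref{square} gives (b) $\Leftrightarrow$ (c). If (a) holds, then $\Theta$
is closed under translation by (N2), and Theorem \ref{pre} gives density and (W).

Conversely, assume (b), hence (c), and (W). The zero sequence is in $\Theta$ by
Lemma \ref{member}. For $X_\bullet\in\Theta$, the only morphism $X_\bullet\to0$
has cone $X_\bullet[1]$, so $X_\bullet[1]\in\Theta$ by (N4). Theorem \ref{pre}
now shows that $\Theta$ satisfies (N1)--(N3) as well.
\end{proof}

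\section{An example}

The following example shows that (W) cannot be removed for $n=3$. It also shows
that for $n\geq4$ Theorem \ref{main} covers categories which are not weakly
idempotent complete.

\begin{example}\label{ex}
Let $k$ be a field, and let $\C$ be the additive category of finite-dimensional
$k$-vector spaces of dimension different from $1$. Put $\Sigma=\mathrm{Id}$ and
$\Theta=\Cex$. The functor $V\mapsto\Hom_k(-,V)|_{\C}$ identifies the category of
all finite-dimensional vector spaces with $\modC$, which is therefore Frobenius.
Clearly $\Theta$ is closed under translation and $n$-$\Sigma$-homotopy
equivalence.

We check condition (c) of Theorem \ref{main}. Given $V$, the sequence with all
terms $V\oplus V$ and all maps
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ lies in $\Theta$ and
has first kernel $V$. So $Z_1$ is dense. Given
$h:Z_1X_\bullet\to Z_1Y_\bullet=\im g_0$, choose a linear map $s_0:X_1\to Y_0$
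such that $g_0s_0$ restricts to $h$. Put $s_1=\cdots=s_{n-1}=0$ and extend
periodically. Then $\varphi_i=s_if_i+g_{i-1}s_{i-1}$ defines a morphism inducing
$h$. Its cone is exact, hence in $\Theta$. So $Z_1$ is strongly full.

For $n\geq4$ it follows that $\Theta$ is an $n$-angulation. For $n=3$ it is not
even a pre-$3$-angulation: an exact sequence starting with an injection
$k^2\to k^3$ would have a one-dimensional third term, so (N1)(c) fails.
\end{example}

\begin{rem}
The parametrization invoked in \cite{L2} is established in \cite[Section 2]{GKO}
under the assumption that idempotents split, which accounts for the exception
above. Condition (W) holds whenever idempotents split. In particular, the
correction does not affect the $n$-angulations on projective modules over
quasi-periodic algebras obtained in \cite[Theorem 1.3]{L2}.
\end{rem}

\begin{thebibliography}{CIL+}

\bibitem[Am]{Am} C. Amiot, \emph{On the structure of triangulated categories with
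finitely many indecomposables}, Bull. Soc. Math. France 135 (2007), 435--474.

\bibitem[CIL+]{CILLSZ} X.-W. Chen, S. O. Ivanov, J. Liu, X.-S. Lu, V. Sosnilo and
C. Zhang, \emph{Pretriangulated categories failing (TR4)}, arXiv:2608.09777.

\bibitem[DM]{DM} J. D\'iaz Cabrera and F. Muro, \emph{A cohomology operation
encoding the octahedral axiom}, arXiv:2610.35232.

\bibitem[GKO]{GKO} C. Geiss, B. Keller and S. Oppermann, \emph{$n$-angulated
categories}, J. Reine Angew. Math. 675 (2013), 101--120. Numbering as in
arXiv:1006.4592.

\bibitem[HHZ]{HHZ} J. He, J. He and P. Zhou, \emph{A pre-$(n+2)$-angulated
category which is not $(n+2)$-angulated}, arXiv:2608.29221.

\bibitem[He]{He} A. Heller, \emph{Stable homotopy categories}, Bull. Amer. Math.
Soc. 74 (1968), 28--63.

\bibitem[JM]{JM} G. Jasso and F. Muro, \emph{The derived Auslander--Iyama
correspondence}, with an appendix by B. Keller, arXiv:2208.14413.

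\bibitem[L1]{L1} Z. Lin, \emph{$n$-angulated categories from self-injective
algebras}, arXiv:1509.06147.

\bibitem[L2]{L2} Z. Lin, \emph{A general construction of $n$-angulated categories
using periodic injective resolutions}, arXiv:1702.00876. Statements and numbering
refer to the arXiv version.

\bibitem[We]{We} C. A. Weibel, \emph{An introduction to homological algebra},
Cambridge Studies in Advanced Mathematics 38, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
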